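\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\A}{\mathbb A}
\newcommand{\de}{\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\sE}{\mathscr E}
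\newcommand{\sD}{\mathscr D}
\newcommand{\sW}{\mathscr W}
\newcommand{\sL}{\mathscr L}
\newcommand{\sR}{\mathscr R}

\begin{document}

\title{Rice's paradox in the Prandtl--Reuss model of dynamic fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dynamics of an elastic-perfectly plastic body with a prescribed growing crack. We prove that there is exactly one weak solution, and that its energy-dissipation balance leaves nothing for the creation of new crack surface. Thus Rice's paradox persists in the presence of inertia. For pressure-insensitive yield criteria, such as those of von Mises and Tresca, this holds in every dimension for plane cracks slower than the bulk sound speed. In two dimensions we also exclude Griffith growth of a straight crack for every $C^1$ motion of the tip, however fast. For bounded yield sets the cracks may be curved and their speed is arbitrary. No assumption is made on the form of the fields near the front.
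\end{abstract}

\maketitle

\noindent{\bf Keywords}: dynamic fracture, perfect plasticity, growing cracks, energy-dissipation balance, Rice's paradox.

\medskip

\noindent{\bf MSC 2020}: 74R20, 74C05, 74H20, 74H25, 35Q74, 35L87.

\section{Introduction}

According to Griffith's criterion, a crack can advance only if the surrounding body supplies the energy of the new surface. In a ductile material this energy must first cross a plastic zone. To find out how much of it reaches the front, one prescribes an increasing family of cracks $\Gamma_t$ in the reference configuration $\Omega\subset\R^d$ and computes the energy balance of the resulting motion.

For an elastic-perfectly plastic body with unit density, the velocity $v$, the stress $\sigma$, and the plastic strain $p$ solve
\begin{equation}\label{eq:system}
\dot v-\Div\sigma=f,\qquad \A\dot\sigma+\dot p=Ev,\qquad \sigma\in K,\qquad \dot p\in N_K(\sigma)\qquad\text{in }\Omega\setminus\Gamma_t,
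\end{equation}
and the crack is traction free. Here $Ev$ is the symmetric gradient, $\A$ is the compliance tensor, $K$ is the convex set of admissible stresses, and $N_K$ is its normal cone. In the Prandtl--Reuss model for metals, $K$ restricts only the deviatoric part of $\sigma$. If $\mathcal G_c>0$ is the toughness, Griffith's criterion requires that
\begin{equation}\label{eq:griffith}
\sE(t)+\sD(t)+\mathcal G_c\,\mathcal H^{d-1}(\Gamma_t\setminus\Gamma_0)=\sE^0+\sW(t),
\end{equation}
where $\sE$ is the kinetic plus elastic energy, $\sE^0$ is its initial value, $\sD$ is the plastic dissipation, and $\sW$ is the work of the loads.

In 1966 Rice~\cite{Rice} argued that, when a crack grows continuously and quasistatically in such a material, the balance holds without the surface term (see also~\cite{KR}). Continuous growth is then incompatible with~\eqref{eq:griffith}. This conclusion is known as \emph{Rice's paradox}. Its rigorous study is due to Dal Maso and Toader, who introduced a variational model of quasistatic elastoplastic fracture in~\cite{DT10}. They proved that the crack length is a pure jump function of time, first in an antiplane model with plastic slip confined to the crack path~\cite{DT20}, and then for a class of planar pressure-sensitive materials, under assumptions on the path~\cite{DT22}. Intermittent growth is also seen in the computations of~\cite{BTBB,DH}.

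These results neglect inertia, which cannot be ignored while a crack jumps. They leave open the question of whether a \emph{running} crack can satisfy~\eqref{eq:griffith}. Without cracks, system~\eqref{eq:system} is well posed, see~\cite{AL,BM,BC,BL}. For running cracks there is a large literature on asymptotic fields at a steadily moving tip, for which we refer to~\cite{Lo,LCF} and to the books~\cite{Freund,Slepyan}. These analyses are formal and start from an ansatz on the singularity. We know of no existence theorem, uniqueness theorem, or proof of the energy balance for~\eqref{eq:system} with a growing crack. The purpose of this paper is to provide them.

The main obstacle is the mean stress, on which the Prandtl--Reuss model puts no constraint. With inertia it obeys a wave equation, whose speed is the bulk sound speed $c_b=\sqrt\kappa$, where $\kappa$ is the bulk modulus. As a result, there are fields with finite energy, finite dissipation, and admissible stress which blow up like the inverse square root of the distance from the tip, and whose energy flux there is not zero (Remark~\ref{rem:acoustic}). So the tip cannot be treated as a removable singularity. We prove instead that the flux has a sign.

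Our first result, Theorem~\ref{thm:reverse}, concerns all fields with finite energy and dissipation that satisfy~\eqref{eq:system} except possibly the flow rule. It states that for such fields the front never absorbs energy. For the Prandtl--Reuss model we assume that the crack is flat near its moving front, and that the front is slower than $c_b$. For an isotropic three-dimensional solid with Poisson's ratio at least $1/8$, this includes all speeds below that of shear waves. For $d=2$ we also treat sonic and supersonic tips. For bounded $K$, neither flatness nor a bound on the speed is needed.

The proof starts from the fact that averages of the velocity over past times are admissible test functions, a device used for growing domains in~\cite{DT19,CCS}. Much as in Irwin's crack closure integral, this expresses the flux through the excess of elastic over kinetic energy at time frequencies of order $1/h$. We bound this excess by the plastic dissipation near the front, up to an error that vanishes under localisation. However, pressure waves that graze the crack plane cause a loss of a factor $|\log h|$. To remove the loss we also translate the solution along the crack plane, and we average over $|\log h|$ scales. The translations are chosen so that the grazing frequencies cancel, except at the two extreme scales.

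Our second result, Theorem~\ref{thm:main}, gives existence, uniqueness, and the energy-dissipation balance with no surface term. Rice's paradox follows in Corollary~\ref{cor:paradox}. We do not treat contact between the crack lips. For the Prandtl--Reuss model we also leave open curved cracks, moving fronts that meet $\partial\Omega$, and general fronts whose speed crosses $c_b$.

Section~\ref{sec:model} contains the assumptions and the statements. In Section~\ref{sec:existence} we construct a solution by time discretisation. Section~\ref{sec:half} is devoted to estimates in a half-space, which are used in Section~\ref{sec:flux} to prove Theorem~\ref{thm:reverse}. In Section~\ref{sec:paradox} we deduce the energy-dissipation balance, uniqueness, and the paradox.

\section{Notation and formulation of the problem}\label{sec:model}

\subsection{Notation}
We write $\M$ for the symmetric $d\times d$ matrices, $\M_D$ for those with zero trace, $\sigma_D$ for the deviatoric part of $\sigma$, and $a\odot b$ for the symmetrised tensor product. The scalar product of $L^2(\Omega)$ is $(\cdot,\cdot)$. The symbol $\|\cdot\|_p$ denotes the $L^p$ norm in all the variables of the function, and $\|\mu\|_1$ is the total variation of a bounded measure $\mu\in\mathcal M_b$. Functions on $\Omega$ are extended by zero. Integrals with no indicated measure are Lebesgue integrals in space and time.

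If $H\ge0$ is convex and positively one-homogeneous, we set $H(\mu):=H(\de\mu/\de|\mu|)|\mu|$. By Reshetnyak's theorem~\cite[Theorem~2.38]{AFP}, the mass of $H(\mu)$ on an open set is lower semicontinuous under weak$^*$ convergence of $\mu$.

\subsection{Mathematical framework}
Let $d\ge2$ and $T>0$. On the geometry we assume:
\begin{itemize}
\item[(E1)] $\Omega\subset\R^d$ is a bounded Lipschitz open set, and $\partial_N\Omega\subset\partial\Omega$ is closed;
\item[(E2)] $\Gamma\subset\overline\Omega$ is a finite union of compact subsets of Lipschitz graphs;
\item[(E3)] $\{\Gamma_t\}_{t\in[0,T]}$ is an increasing family of closed subsets of $\Gamma$, with $\Gamma_t=\bigcap_{s>t}\Gamma_s$ for $t<T$.
\end{itemize}
The body is traction free on $\partial_N\Omega$ and clamped on the rest of $\partial\Omega$. The sets
\[
\cC:=\{(t,x):t\in[0,T],\ x\in\Gamma_t\},\qquad \cO:=\{(t,x)\in[0,T)\times\R^d:x\notin\Gamma_t\cup\partial_N\Omega\}
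\]
are respectively compact and relatively open in $[0,T)\times\R^d$. The \emph{moving front} $\cF\subset\cC$ consists of the points of $(0,T)\times\R^d$ having no neighbourhood $I\times V$ such that $\Gamma_t\cap V$ is independent of $t\in I$.

On the material and the data we assume:
\begin{itemize}
\item[(M1)] $\A\sigma=\A_D\sigma_D+\frac{\tr\sigma}{d^2\kappa}I$, with $\kappa>0$ and $\A_D$ symmetric and positive definite on $\M_D$;
\item[(M2)] $K=K_0+X^\perp$, where $X=\M_D$ or $X=\M$, and $K_0$ is a compact convex neighbourhood of $0$ in $X$;
\item[(D1)] $v^0\in L^2(\Omega;\R^d)$ and $\sigma^0\in L^2(\Omega;K)$;
\item[(D2)] $f\in L^2((0,T)\times\Omega;\R^d)$ and $g\in L^2((0,T)\times\Omega;\M)$.
\end{itemize}
The case $X=\M_D$ is the Prandtl--Reuss model, and $X=\M$ is the case of a bounded yield set. We put $c_b:=\sqrt\kappa$ and $H(q):=\max_{\sigma\in K_0}\sigma:q$ for $q\in X$. Then $r_K|q|\le H(q)\le R_K|q|$ with positive constants $r_K,R_K$.

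From now on the second equation of~\eqref{eq:system} is replaced by $\A\dot\sigma+\dot p=Ev+g$. This accounts for a boundary displacement $w$: if $u$ is the displacement, one takes $v=\dot u-\dot w$ and $g=E\dot w$, and subtracts $\ddot w$ from the body force.

\begin{definition}[Regular front]\label{def:front}
If $X=\M$, the front is \emph{regular} when $\mathcal H^d(\cF)=0$.

If $X=\M_D$, the front is \emph{regular} when each of its points has, after a rigid change of the space coordinates, an open box $B\subset(0,T)\times\Omega$ around it such that
\[
\cC\cap B=\{(t,x)\in B:x_d=0,\ x_1\le\ell(t,x_2,\dots,x_{d-1})\},
\]
where $\ell$ is continuous and one of the following conditions holds for all $s<t$:
\begin{itemize}
\item[(F1)] $0\le\ell(t,\cdot)-\ell(s,\cdot)\le c(t-s)$, with a constant $0<c<c_b$;
\item[(F2)] $d=2$ and $\ell(t)-\ell(s)\ge c(t-s)$, with a constant $c>c_b$;
\item[(F3)] $d=2$ and $\ell(t)-\ell(s)=c_b(t-s)$.
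\end{itemize}
\end{definition}

In the second case $\cF\cap B$ lies in the graph of $\ell$, so that again $\mathcal H^d(\cF)=0$. The first case includes, for $d=2$, finitely many tips that advance along Lipschitz curves in any way, jumps included.

The plastic strain rate will be a measure $\mu$ on $\cO$. A \emph{test triple} is an element
\[
(\varphi,\eta,q)\in H^1(0,T;L^2(\Omega;\R^d))\times L^2((0,T)\times\Omega;\M)\times\mathcal M_b(\cO;X)
\]
such that $\varphi(T)=0$ and $E\varphi=\eta+q$ in $\cO$.

\begin{definition}[Motions and weak solutions]\label{def:motion}
A \emph{motion} is a triple $(v,\sigma,\mu)$, with $U:=(v,\sigma)\in L^\infty(0,T;L^2(\Omega;\R^d\times\M))$ and $\mu\in\mathcal M_b(\cO;X)$, such that
\begin{itemize}
\item[(i)] for every $\Psi\in C^\infty_c(\cO;\M)$,
\[
\int\Psi:\de\mu=(\A\sigma^0,\Psi(0))+\int(\A\sigma:\dot\Psi-v\cdot\Div\Psi+g:\Psi);
\]
\item[(ii)] for every test triple,
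\[
(v^0,\varphi(0))+\int(v\cdot\dot\varphi+f\cdot\varphi-\sigma:\eta)\le\int\de H(q).
\]
\end{itemize}
We set $\sE[v,\sigma]:=\frac12(v,v)+\frac12(\A\sigma,\sigma)$, $\sE^0:=\sE[v^0,\sigma^0]$, $G:=(f,g)$, and
\[
\sE(t):=\sE[U(t)],\qquad \sD(t):=H(\mu)\big(\cO\cap([0,t]\times\R^d)\big),\qquad \sW(t):=\int_0^t(G(s),U(s))\,\de s.
\]
A motion is a \emph{weak solution} if $\sE(t)+\sD(t)\le\sE^0+\sW(t)$ for a.e.\ $t\in(0,T)$.
\end{definition}

The inequality in this definition leaves room for the crack to absorb energy. In particular, a motion that satisfies~\eqref{eq:griffith} is a weak solution.

\begin{remark}\label{rem:weak}
Since the fields vanish outside $\overline\Omega$, condition (i) contains the usual relaxed Dirichlet condition of perfect plasticity. Condition (ii) is the dynamic version of the variational form of equilibrium used in~\cite{DDM}. With $q=0$ it gives the equation of motion and the traction-free conditions. With $\varphi=0$ and $\eta=-q\in L^2$ it gives $\sigma\in K$ a.e.

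Conversely, in a box $B$ as above these classical conditions imply (ii), so no condition at the front is hidden in the definition. Indeed, take a test triple with compact support in $B$ and translate it slightly in the direction $-e_1$. Then $E\varphi=\eta+q$ holds outside a compact subset of the relative interior of $\cC$. Split the triple by a cut-off function around that subset. Mollify the outer part, and mollify the inner part separately on the two sides of $\{x_d=0\}$ with one-sided kernels. This does not increase $\int\de H(q)$, and for the resulting triples (ii) follows from $\sigma:q\le H(q)$. The left-hand side of (ii) passes to the limit.
\end{remark}

The local energy loss of a motion is the distribution
\begin{equation}\label{eq:J}
J(\phi):=\int\Big(\tfrac12(|v|^2+\A\sigma:\sigma)\,\dot\phi-\sigma v\cdot\nabla\phi+(f\cdot v+\sigma:g)\,\phi\Big),\qquad\phi\in C_c^\infty((0,T)\times\R^d).
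\end{equation}
Where the fields are smooth we have $J=\sigma:\mu$. Thus $J=H(\mu)$ expresses the flow rule, together with the absence of any energy flux at the front. We can now state our main results.

\begin{theorem}\label{thm:reverse}
If the front is regular, every motion satisfies $J\le H(\mu)$ in the sense of distributions on $(0,T)\times\R^d$, and
\begin{equation}\label{eq:reverse}
\sE(t)+\sD(t)\ge\sE^0+\sW(t)\quad\text{for a.e.\ }t\in(0,T).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:main}
If the front is regular, there exists a unique weak solution. It satisfies $J=H(\mu)$ on $(0,T)\times\R^d$ and
\begin{equation}\label{eq:balance}
\sE(t)+\sD(t)=\sE^0+\sW(t)\quad\text{for a.e.\ }t\in(0,T).
\end{equation}
Two weak solutions with initial data $U_i^0$ and loads $G_i$ satisfy, for a.e.\ $t$,
\begin{equation}\label{eq:contraction}
\sE[U_1(t)-U_2(t)]\le\sE[U_1^0-U_2^0]+\int_0^t(G_1-G_2,U_1-U_2)\,\de s.
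\end{equation}
\end{theorem}

\section{Existence of solutions}\label{sec:existence}

We use an implicit scheme, as in~\cite{DL} for growing cracks and in~\cite{BM} for dynamic plasticity. The regularity of the front is not needed here.

\begin{proposition}\label{prop:existence}
There exists a weak solution.
\end{proposition}

\begin{proof}
Fix $n\in\mathbb N$. Let $\delta:=T/n$, $I_k:=((k-1)\delta,k\delta)$, and $O_k:=\R^d\setminus(\Gamma_{k\delta}\cup\partial_N\Omega)$, so that $I_k\times O_k\subset\cO$. Let $f^k,g^k$ be the means of $f,g$ on $I_k$. Let $A_k$ be the space of all $(v,\eta,q)\in L^2(\Omega;\R^d)\times L^2(\Omega;\M)\times\mathcal M_b(O_k;X)$ with $Ev=\eta+q$ in $O_k$.

Given $U^{k-1}=(v^{k-1},\sigma^{k-1})$, we minimise on $A_k$
\[
\tfrac12\|v-v^{k-1}-\delta f^k\|_2^2+\tfrac12(\A\sigma,\sigma)+\delta\int\de H(q),\qquad\text{where }\sigma:=\sigma^{k-1}+\delta\A^{-1}(\eta+g^k).
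\]
The functional is coercive and weakly$^*$ lower semicontinuous, and $A_k$ is weakly$^*$ closed. Hence there is a minimiser $(v^k,\eta^k,q^k)$, whose stress we call $\sigma^k$. Since $H$ is subadditive,
\begin{equation}\label{eq:euler}
\Big(f^k-\frac{v^k-v^{k-1}}{\delta},\varphi\Big)-(\sigma^k,\eta)\le\int\de H(q)\quad\text{for all }(\varphi,\eta,q)\in A_k.
\end{equation}
Comparison with multiples of the minimiser shows that equality holds for $(v^k,\eta^k,q^k)$.

Let $U_n$ be the piecewise affine interpolant of the $U^k$. On $I_k$ put $U_n^+:=U^k$ and $\mu_n:=\de t\otimes q^k$. Summing the equalities, we obtain
\begin{equation}\label{eq:discrete}
\sE[U^k]+\sum_{j=1}^k\sE[U^j-U^{j-1}]+\delta\sum_{j=1}^k\int\de H(q^j)=\sE^0+\int_0^{k\delta}(G,U_n^+)\,\de t.
\end{equation}
Taking the maximum over $k$, we see that the three terms on the left are bounded uniformly in $n$. Along a subsequence, $U_n$ and $U_n^+$ converge weakly$^*$ in $L^\infty(0,T;L^2)$ to the same limit $U$, and $\mu_n$ converges weakly$^*$ to some $\mu\in\mathcal M_b(\cO;X)$.

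If $\Psi\in C_c^\infty(\cO;\M)$ and $n$ is large, then $\supp\Psi(t)\subset O_k$ for $t\in I_k$. We test the identity $\A(\sigma^k-\sigma^{k-1})/\delta+q^k=Ev^k+g^k$ with $\Psi(t)$, integrate in time, and obtain (i) in the limit.

Given a test triple, its integral in time over $I_k$, with the measure restricted to $O_k$, belongs to $A_k$. We insert it in~\eqref{eq:euler} and sum over $k$. By subadditivity the right-hand sides add up to at most $\int\de H(q)$. We integrate the term $\int\dot v_n\cdot\varphi$ by parts and obtain (ii) in the limit.

Finally, we write~\eqref{eq:discrete} for $t\in I_k$ and integrate over an arbitrary time interval. The energy inequality follows from lower semicontinuity and Fatou's lemma.
\end{proof}

\section{Estimates in a half-space}\label{sec:half}

In this section $X=\M_D$. We write $y:=x_d$ and work in the half-space $\{y>0\}$ of $\R^{1+d}$. The variables $(t,x_1,\dots,x_{d-1})$ are called \emph{tangential}, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product in these variables. The \emph{spectrum} of a function is the support of its tangential Fourier transform, in the dual variables $(\tau,\xi)$. We write $w(y)$ for the slice of $w$ at height $y$.

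We consider $U=(v,\sigma)\in L^2$, $G=(f,g)\in L^2$, and a bounded $\M_D$-valued measure $\mu$ such that
\begin{equation}\label{eq:half}
\dot v=\Div\sigma+f,\qquad\A\dot\sigma+\mu=Ev+g\qquad\text{in }\{y>0\}.
\end{equation}
No boundary condition is imposed. We write $\sigma=mI+S$ with $S=\sigma_D$, and assume that $S$ is bounded and that
\[
\varepsilon:=\|S\|_\infty\|\mu\|_1+\operatorname*{ess\,sup}_{y>0}\|S(y)\|_2^2<\infty.
\]
Our aim is an upper bound for
\[
\sL(U):=\int(\A\sigma:\sigma-|v|^2)=\int(\kappa^{-1}m^2+\A_DS:S-|v|^2).
\]

\begin{proposition}\label{prop:half}
Let $0<h\le1/2$, and let $U,G,\mu$ have spectrum in $\{1\le h|\tau|\le2\}$. Put
\[
\sR:=\varepsilon+\|G\|_2\|U\|_2+h\|G\|_2^2.
\]
The following estimates hold, with $C$ depending only on $d$, $\A$, and $c$.
\begin{itemize}
\item[(a)] If the spectrum lies in $\{|\tau|\le c|\xi|\}$ with $c<c_b$, then $h^{-1}\sL(U)\le C\sR$.
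\item[(b)] If the spectrum lies in $\{|\tau|\ge c|\xi|\}$ with $c>c_b$, then $h^{-1}\sL(U)\le C\sR$.
\item[(c)] In every case, $h^{-1}\sL(U)\le C|\log h|\,\sR+C\|U\|_2^2$.
\item[(d)] If $d=2$ and $YU,YG\in L^2$, where $Y:=\partial_t+c_b\partial_1$, then
\[
h^{-1}\sL(U)\le C\sR+C(\|YU\|_2+h\|YG\|_2)(\|U\|_2+h\|G\|_2).
\]
\end{itemize}
\end{proposition}

We make two reductions. First, we convolve with a mollifier supported in $\{y<0\}$. This preserves~\eqref{eq:half} and the conditions on the spectrum, and does not increase the right-hand sides. So we may assume that all derivatives of $(U,G)$, of $S$, and of $\mu$ belong to $L^2$, $L^\infty$, and $L^1$, respectively.

Second, we replace $(U,G,\mu)$ by $(U,hG,h\mu)(h\,\cdot)$. This reduces the statements to the case $h=1$, where in place of (c) we have to prove
\begin{equation}\label{eq:cscaled}
\sL(U)\le C|\log\delta|\,\sR+C\delta\|U\|_2^2\quad\text{for all }0<\delta\le1/2.
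\end{equation}

For the rest of the section $h=1$. Then $\partial_t^{-1}$ acts as a convolution in time with an integrable kernel, and it has norm at most one on $L^2$. Put $u:=\partial_t^{-1}v$, so that $Eu=\A\sigma+\partial_t^{-1}(\mu-g)$. Multiplying the first equation of~\eqref{eq:half} by $\theta u$, where $\theta=\theta(x)\in[0,1]$ is smooth with bounded gradient, we get the virial identity
\begin{equation}\label{eq:virial}
\int\theta(\A\sigma:\sigma-|v|^2)=-\int\sigma\nabla\theta\cdot u-\int_{\{y=0\}}\theta\,\sigma e_d\cdot u+\int\theta\,(f\cdot u+\sigma:\partial_t^{-1}g-S:\partial_t^{-1}\mu).
\end{equation}
The last integral is at most $C\sR$.

\begin{proof}[Proof of Proposition~\ref{prop:half}\,\textup{(a)}]
Let $w:=e^{-\alpha y}$ with $0<\alpha<1$. The choice $\theta=1-w^2$ in~\eqref{eq:virial} gives
\begin{equation}\label{eq:layer}
\sL(U)\le\kappa^{-1}\|wm\|_2^2-\|wv\|_2^2+C\|wS\|_2^2+2\alpha\|w\sigma\|_2\|wv\|_2+C\sR.
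\end{equation}
We have $\Div(w\sigma)=Z:=w\dot v-wf-\alpha w\sigma e_d$. We take the tangential Fourier transform and put $\mathrm n:=(\xi/|\xi|,0)$. The components along $\mathrm n$ and $e_d$ are
\[
i|\xi|w(\hat m+\hat S\mathrm n\cdot\mathrm n)+\partial_y(w\hat Se_d\cdot\mathrm n)=\hat Z\cdot\mathrm n,\qquad
i|\xi|w\hat Se_d\cdot\mathrm n+\partial_y(w\hat m+w\hat S_{dd})=\hat Z_d.
\]
Let $0<\gamma<1$ and let $\mathsf A$ denote averaging over $(y,y+\gamma/|\xi|)$. With norms in $L^2(0,\infty)$, the two equations give respectively
\[
\|\mathsf A(w\hat m)\|\le|\xi|^{-1}\|\hat Z\|+(1+2/\gamma)\|w\hat S\|,\qquad
\|(1-\mathsf A)(w\hat m)\|\le\gamma|\xi|^{-1}\|\hat Z\|+3\|w\hat S\|.
\]
On the spectrum we have $|\xi|^{-1}\le|\tau||\xi|^{-1}\le c$. Hence
\[
\|wm\|_2\le(1+\gamma)c\,(\|wv\|_2+\|f\|_2+\alpha\|w\sigma\|_2)+C_\gamma\|wS\|_2.
\]
Fix $c'\in(c,c_b)$. Since $|\sigma|\le\sqrt d|m|+|S|$, for small $\gamma$ and $\alpha$ we obtain
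\[
\|wm\|_2\le c'\|wv\|_2+C(\|wS\|_2+\|f\|_2).
\]
We insert this in~\eqref{eq:layer} and decrease $\alpha$ if necessary. Since $(c')^2<\kappa$, Young's inequality gives $\sL(U)\le C(\|wS\|_2^2+\sR)$. It remains to note that $\|wS\|_2^2\le\varepsilon/(2\alpha)$.
\end{proof}

For the other frequencies we approximate the motion by an acoustic potential. The point is that this potential is controlled in $L^1$ by the plastic dissipation, while the stress deviator contributes only a bounded source to its wave equation. We set
\[
\Lambda:=\kappa^{-1}\partial_t^2-\partial_1^2-\dots-\partial_{d-1}^2.
\]

\begin{lemma}\label{lem:potential}
Assume that the spectrum lies in $\{1\le|\tau|\le2,\ |\xi|\le N\}$. There is a scalar function $\Phi$, obtained from $(U,G,\mu)$ by a linear operation that commutes with tangential derivatives, such that
\begin{gather}
\Phi_{yy}-\Lambda\Phi=F_1+F_2,\qquad\|F_1\|_\infty\le C\|S\|_\infty,\qquad\|F_2\|_2\le C\|G\|_2,\label{eq:wave}\\
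\|\partial_y^j\Phi\|_1\le C\|\mu\|_1,\qquad\|\partial_y^j\Phi\|_2\le C(\|U\|_2+\|G\|_2)\qquad\text{for }j=0,1,2,\label{eq:Phi}\\
\sL(U)\le\langle\Phi(0),\Phi_y(0)\rangle+C\sR.\label{eq:boundary}
\end{gather}
Here $C$ depends also on $N$.
\end{lemma}

\begin{proof}
\emph{Step 1: classes of error terms.} Let $\mathfrak A$ be the commutative algebra of convolutions with bounded measures supported in $\{y\le0\}$. Its elements act boundedly on $L^1$, $L^2$, $L^\infty$, and $L^\infty_y(L^2)$ of the half-space. On functions with the given spectrum, $\mathfrak A$ contains $\partial_t^{-1}$ and all tangential derivatives. It also contains $\mathsf R:=(1-\partial_y)^{-1}$, given by
\[
\mathsf Rw(y)=\int_0^\infty e^{-s}w(y+s)\,\de s.
\]
Note that $\|\mathsf Rw(0)\|_p\le\|w\|_p$ for $p=1,2$.

Let $\cN$ be the class of finite sums of operators of $\mathfrak A$ applied to components of $\mu$. Let $\cB$ be the class of such sums applied to components of $S$ and of $\mathsf RG$. The operators are always independent of the solution. Every $w\in\cB$ can thus be written as $w_1+w_2$ with
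\begin{equation}\label{eq:B}
\begin{gathered}
\|w_1\|_\infty\le C\|S\|_\infty,\qquad\|w_1\|_2\le C\|U\|_2,\qquad\|w_1(0)\|_2^2\le C\varepsilon,\\
\|w_2\|_2+\|w_2(0)\|_2\le C\|G\|_2.
\end{gathered}
\end{equation}
For $j\in\mathbb Z$ put $\cB^j:=\mathsf R^j\cB$. Then $\cB^{j+1}\subset\cB^j$, $\partial_y\cB^j\subset\cB^{j-1}$, and the components of $G$ lie in $\cB^{-1}$.

\emph{Step 2: construction of $\Phi$.} Since $\tr\mu=0$, system~\eqref{eq:half} reads
\begin{equation}\label{eq:split}
\dot v=\nabla m+\Div S+f,\qquad\kappa^{-1}\dot m=\Div v+\tr g,\qquad\A_D\dot S+\mu=(Ev)_D+g_D.
\end{equation}
The first two equations give
\begin{equation}\label{eq:m}
(\partial_y^2-\Lambda)m=\Delta m-\kappa^{-1}\ddot m=-\Div\Div S-\Div f-\tr\dot g\in\cB^{-2}.
\end{equation}
We apply $\Div\Div$ to the third equation and use $\Div\Div(Ev)_D=\frac{d-1}d\Delta\Div v$. Together with the second equation and~\eqref{eq:m}, this gives
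\[
m-m_0\in\cB^{-3},\qquad\text{where }m_0:=\tfrac{d\kappa^2}{d-1}\,\partial_t^{-3}\Div\Div\mu\in\mathsf R^{-2}\cN.
\]
Define
\[
\mathsf Q:=1-\mathsf R^2(\partial_y^2-\Lambda)=\mathsf R(2-\mathsf R+\mathsf R\Lambda),\qquad\Phi:=\partial_t^{-1}\mathsf Q^5m_0.
\]
Then $\Phi\in\mathsf R^3\cN$ and $\dot\Phi-\mathsf Q^5m\in\cB^2$, and these two facts prove~\eqref{eq:Phi}. The second one and~\eqref{eq:m} give $(\partial_y^2-\Lambda)\Phi\in\cB$, which proves~\eqref{eq:wave}. By~\eqref{eq:m} we also have $(1-\mathsf Q)m\in\cB$. Hence $(1-\mathsf Q^5)m\in\cB$, and so $m-\dot\Phi\in\cB$.

\emph{Step 3: the boundary term.} By~\eqref{eq:split},
\begin{align*}
v-\nabla\Phi&=\partial_t^{-1}\big(\nabla(m-\dot\Phi)+\Div S+f\big)\in\cB^{-1},\\
\Div(v-\nabla\Phi)&=\kappa^{-1}\partial_t(m-\dot\Phi)-\tr g-(\partial_y^2-\Lambda)\Phi\in\cB^{-1}.
\end{align*}
Therefore $(1-\partial_y)(v_d-\Phi_y)\in\cB^{-1}$, that is, $v_d-\Phi_y\in\cB$. For $i<d$, both $v_i$ and
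\[
\partial_yv_i=2(\A_D\dot S+\mu-g)_{id}-\partial_iv_d
\]
belong to $\cB^{-1}+\cN$. Hence $v_i\in\cB+\mathsf R\cN$. In summary,
\[
\sigma_{dd}-\dot\Phi\in\cB,\qquad u_d-\partial_t^{-1}\Phi_y\in\cB,\qquad\sigma_{id}=S_{id},\qquad u_i\in\cB+\mathsf R\cN.
\]
By~\eqref{eq:Phi}, the traces of $\dot\Phi$ and $\partial_t^{-1}\Phi_y$ on $\{y=0\}$ are bounded by $C\|\mu\|_1$ in $L^1$ and by $C(\|U\|_2+\|G\|_2)$ in $L^2$. Using~\eqref{eq:B}, we conclude that
\[
\Big|\int_{\{y=0\}}\sigma e_d\cdot u-\langle\dot\Phi(0),\partial_t^{-1}\Phi_y(0)\rangle\Big|\le C\sR.
\]
The last product equals $-\langle\Phi(0),\Phi_y(0)\rangle$. Thus~\eqref{eq:virial} with $\theta=1$ gives~\eqref{eq:boundary}.
\end{proof}

The next lemma is a variant of the Rellich identity with multiplier $y\partial_y$. We use finite dilations instead of their generator, because they are bounded on $L^1$.

\begin{lemma}\label{lem:dilation}
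For the function $\Phi$ of Lemma~\ref{lem:potential} and $0<\delta\le1/2$,
\[
\langle\Phi(0),\Phi_y(0)\rangle\le C|\log\delta|\,\sR+C\delta\|\Phi_y\|_2^2.
\]
\end{lemma}

\begin{proof}
Call $P$ the left-hand side. We may assume $P>0$. Let $F:=F_1+F_2$, and for $|s|\le1$ put
\begin{align*}
I(s)&:=\int_0^\infty\big(\langle F(y),\Phi(e^sy)\rangle-\langle F(e^sy),\Phi(y)\rangle\big)\,\de y,\\
A(s)&:=e^{s/2}\int_0^\infty\langle\Phi_y(y),\Phi_y(e^sy)\rangle\,\de y.
\end{align*}
By~\eqref{eq:wave} and~\eqref{eq:Phi} we have $|I(s)|\le C\sR$. Now substitute $F=\Phi_{yy}-\Lambda\Phi$. The terms with $\Lambda$ cancel, since $\Lambda$ is symmetric. An integration by parts gives
\[
I(s)=-(1-e^{-s})P-2e^{-s/2}\sinh(s)A(s).
\]
For $s\ne0$ this can be written as
\begin{equation}\label{eq:dilation}
\frac P{2\cosh(s/2)}+A(s)=-\frac{e^{s/2}}{2\sinh s}\,I(s).
\end{equation}
The operators $D_sw(y):=e^{s/2}w(e^sy)$ form a unitary group on $L^2$. Hence $|A(s)|\le\|\Phi_y\|_2^2$ and
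\[
\int_{-1}^1(1-|s|)A(s)\,\de s=\Big\|\int_0^1D_s\Phi_y\,\de s\Big\|_2^2\ge0.
\]
We multiply~\eqref{eq:dilation} by $1-|s|$ and integrate over $\delta<|s|<1$. The integral containing $A$ is at least $-2\delta\|\Phi_y\|_2^2$, and the right-hand side contributes at most $C|\log\delta|\sR$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:half}\,\textup{(b)--(d)}]
In case (b) the spectrum is bounded, so Lemma~\ref{lem:potential} applies. Multiplying~\eqref{eq:wave} by $\Phi_y$, we get
\[
\|\Phi_y(0)\|_2^2-\langle\Lambda\Phi(0),\Phi(0)\rangle=-2\int(F_1+F_2)\Phi_y\le C\sR.
\]
On the spectrum the symbol of $-\Lambda$ is at least $\kappa^{-1}-c^{-2}>0$. Thus (b) follows from~\eqref{eq:boundary}.

For (c) and (d), choose even real functions $\chi_1(\xi),\chi_2(\xi)$ such that $\chi_1^2+\chi_2^2=1$, $\chi_1,1-\chi_2\in C_c^\infty$, and $\chi_2=0$ for $|\xi|\le4/c_b$. The corresponding multipliers are convolutions with bounded measures, and
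\[
\sL(U)=\sL(\chi_1(D)U)+\sL(\chi_2(D)U).
\]
The second term is covered by (a). So we may again assume that the spectrum is bounded. Then~\eqref{eq:cscaled} follows from Lemmas~\ref{lem:potential} and~\ref{lem:dilation}.

For (d) we multiply~\eqref{eq:wave} by $\Phi$ and find
\[
\langle\Phi(0),\Phi_y(0)\rangle\le\|\Lambda\Phi\|_2\|\Phi\|_2+C\sR.
\]
Here $\Lambda=\kappa^{-1}(\partial_t-c_b\partial_1)Y$. Applying~\eqref{eq:Phi} to $Y(U,G,\mu)$, we get $\|\Lambda\Phi\|_2\le C(\|YU\|_2+\|YG\|_2)$. We conclude by~\eqref{eq:boundary}.
\end{proof}

\section{The energy flux at the crack front}\label{sec:flux}

Fix a motion and $\zeta\in C_c^\infty((0,T)\times\R^d)$ with $0\le\zeta\le1$. We define $U_\zeta=(v_\zeta,\sigma_\zeta):=\zeta U$, $\mu_\zeta:=\zeta\mu$, and $G_\zeta=(f_\zeta,g_\zeta)$, where
\[
f_\zeta:=\zeta f+\dot\zeta v-\sigma\nabla\zeta,\qquad g_\zeta:=\zeta g+\dot\zeta\A\sigma-v\odot\nabla\zeta.
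\]
By (i),
\begin{equation}\label{eq:lockin}
\A\dot\sigma_\zeta+\mu_\zeta=Ev_\zeta+g_\zeta\quad\text{in }\R^{1+d}\setminus\mathcal S,\qquad\text{where }\mathcal S:=\supp\zeta\setminus\cO.
\end{equation}
For a test triple $(\varphi,\eta,q)$, condition (ii) applied to $(\zeta\varphi,\zeta\eta+\varphi\odot\nabla\zeta,\zeta q)$ gives
\begin{equation}\label{eq:locdyn}
\int(v_\zeta\cdot\dot\varphi+f_\zeta\cdot\varphi-\sigma_\zeta:\eta)\le\int\zeta\,\de H(q).
\end{equation}

For $z=(s,a)\in\R^2$ let $T_zw(t,x):=w(t+s,x+ae_1)$ and
\[
W(z):=\int(f_\zeta\cdot T_zv_\zeta+\sigma_\zeta:T_zg_\zeta).
\]
The function $W$ is continuous, and $W(0)=J(\zeta^2)$ by~\eqref{eq:J}. For a bounded, real, even function $\mathfrak m$ of $k=(\tau,\xi_1)$ we put
\[
\sL[\mathfrak m]:=\int\big(\A\sigma_\zeta:\mathfrak m(D)\sigma_\zeta-v_\zeta\cdot\mathfrak m(D)v_\zeta\big).
\]
By Plancherel's theorem, $\sL[\mathfrak m]$ is the integral of $\mathfrak m$ against a fixed integrable function. This justifies the exchanges of integrals below.

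We call $z$ \emph{admissible} if the map $(t,x)\mapsto(t-s,x-ae_1)$ sends $\supp\zeta\cap(\R\times\overline\Omega)$ into $(0,T)\times\overline\Omega$ and sends $\mathcal S$ into the complement of $\cO$. Since the cracks increase, $(s,0)$ is admissible for small $s\le0$.

\begin{lemma}\label{lem:translation}
Let $\lambda$ be a probability measure supported in a compact set of admissible vectors, such that $\partial_s\lambda$ is a bounded measure. Put $\Theta_\lambda(k):=-\int\sin(z\cdot k)\,\de\lambda(z)$. Then
\begin{gather}
\int W\,\de\lambda-\sL[\tau\Theta_\lambda]\le\iint\zeta\,T_{-z}\zeta\,\de H(\mu)\,\de\lambda(z),\label{eq:one}\\
\Big|\int W\,\de\lambda-\sL[\tau\Theta_\lambda]\Big|\le R_K\|\mu_\zeta\|_1.\label{eq:two}
\end{gather}
\end{lemma}

\begin{proof}
By~\eqref{eq:lockin} and admissibility, the formulas
\[
\varphi:=\int T_zv_\zeta\,\de\lambda,\qquad\eta:=-\int\A T_z\sigma_\zeta\,\de(\partial_s\lambda)-\int T_zg_\zeta\,\de\lambda,\qquad q:=\int T_z\mu_\zeta\,\de\lambda
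\]
define a test triple, once $q$ is restricted to $\cO$. We have $\dot\varphi=-\int T_zv_\zeta\,\de(\partial_s\lambda)$. So the left-hand side of~\eqref{eq:locdyn} equals
\[
\int W\,\de\lambda+\int\sL[\cos(z\cdot k)]\,\de(\partial_s\lambda)(z)=\int W\,\de\lambda-\sL[\tau\Theta_\lambda].
\]
Now~\eqref{eq:one} follows from the subadditivity of $H$. Using also the opposite triple, we get~\eqref{eq:two}.
\end{proof}

\begin{corollary}\label{cor:away}
If $\supp\zeta\cap\cF=\emptyset$, then $J(\zeta^2)\le\int\zeta^2\,\de H(\mu)$.
\end{corollary}

\begin{proof}
By compactness, $(s,0)$ is admissible for all small $s$ of either sign. In~\eqref{eq:one} take for $\lambda$ an even mollifier on the $s$-axis, so that $\Theta_\lambda=0$, and let it concentrate at the origin.
\end{proof}

Fix an even real function $\psi\in C_c^\infty(\{1<|\tau|<2\})$ with $\int_0^\infty\psi(r)^2r^{-2}\,\de r=1$, and define
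\begin{equation}\label{eq:omega}
\omega(\tau):=\int_0^\infty\frac{\psi(r\tau)^2}{r(1+r^2)}\,\de r=\int_1^2\frac{\tau^2\,\psi(r)^2}{r(\tau^2+r^2)}\,\de r=\int_0^\infty(1-\cos s\tau)\,\varpi(s)\,\de s,
\end{equation}
where $\varpi(s):=\int_1^2\psi(r)^2e^{-rs}\,\de r$.

\begin{lemma}\label{lem:time}
The function $h\mapsto h^{-1}\sL[\omega(h\tau)]$ is bounded on $(0,\infty)$. If $A\ge0$ and
\[
\limsup_{h\to0}h^{-1}\sL[\psi(h\tau)^2]\le A,
\]
then $J(\zeta^2)\le R_K\|\mu_\zeta\|_1+CA$, where $C$ depends only on $\psi$.
\end{lemma}

\begin{proof}
We apply~\eqref{eq:two} to the uniform measure $\lambda_h$ on $[-h,0]\times\{0\}$, for small $h$. It follows that $L(h):=h^{-1}\sL[1-\cos h\tau]$ is bounded on $(0,\infty)$ and that
\[
\liminf_{h\to0}L(h)\ge W(0)-R_K\|\mu_\zeta\|_1.
\]
By~\eqref{eq:omega},
\[
\int_0^\infty L(sh)\,s\varpi(s)\,\de s=h^{-1}\sL[\omega(h\tau)]=\int_0^\infty\frac{\sL[\psi(rh\tau)^2]}{rh}\,\frac{\de r}{1+r^2}.
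\]
The first equality gives the boundedness. The second assertion follows from Fatou's lemma, applied on both sides.
\end{proof}

The central estimate is the following.

\begin{proposition}\label{prop:front}
Assume that the front is regular. Every point of $\cF$ has a neighbourhood and a constant $C$ with the following property. If $\supp\zeta$ lies in this neighbourhood and in a ball of radius $\delta$, then
\[
J(\zeta^2)\le C\varepsilon_0,\qquad\text{where }\varepsilon_0:=\|\mu_\zeta\|_1+\delta^d.
\]
\end{proposition}

\begin{proof}
The constants $C$ do not depend on $\zeta$. The symbol $O(1)$ denotes quantities that may depend on $\zeta$ but are bounded independently of the scale parameters. We use repeatedly that $\psi(hD_t)U_\zeta\to0$ in $L^2$ as $h\to0$.

\emph{Step 1: bounded yield sets.} Let $X=\M$, and let $N_h$ be the $h$-neighbourhood of $\Gamma\cup\partial\Omega$. Take $w\in C_c^\infty(N_h;[0,1])$, equal to one near $\Gamma\cup\partial\Omega$, with $|\nabla w|\le C/h$. The fields $(v^h,\sigma^h):=\psi(hD_t)U_\zeta$ solve the equations in~\eqref{eq:half} away from $\Gamma\cup\partial\Omega$.

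After a mollification in space, we use~\eqref{eq:virial} on $\R^{1+d}$ with $\theta=1-w^2$. There is no boundary term, and the bounded field $\sigma^h$ takes the place of $S$. The operator $\partial_t^{-1}$ now has norm at most $Ch$ on $L^2$ and on measures. Thus the term with $\nabla\theta$ is at most $C\|\sigma^h\|_{L^2(\R\times N_h)}\|wv^h\|_2$. By Young's inequality we absorb the second factor in $-\|wv^h\|_2^2$, and we obtain
\[
h^{-1}\sL[\psi(h\tau)^2]\le Ch^{-1}\int_{\R\times N_h}|\sigma_\zeta|^2+C\|\mu_\zeta\|_1+C\|G_\zeta\|_2\|\psi(hD_t)U_\zeta\|_2.
\]
The upper limit is at most $C\varepsilon_0$, by (E1), (E2), and the bound $|\sigma|\le R_K$. Lemma~\ref{lem:time} concludes this case.

\emph{Step 2: reduction to half-spaces.} From now on $X=\M_D$, and $\supp\zeta$ lies in a box $B$ as in Definition~\ref{def:front}. Then $(U_\zeta,G_\zeta,\mu_\zeta)$ solves~\eqref{eq:half} on both sides of $\{x_d=0\}$. Since $|\sigma_D|\le R_K$, we have $\varepsilon\le C\varepsilon_0$ on each side.

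Let $\mathfrak m$ be real, even, and the Fourier transform of a bounded measure. Applying $\mathfrak m(hD)$ preserves the equations, and it multiplies all the norms in Proposition~\ref{prop:half} at most by the total variation of that measure, which is independent of $h$. Moreover, $\sL[\mathfrak m(hk)^2]$ is the sum of the values of $\sL(\mathfrak m(hD)U_\zeta)$ on the two half-spaces. If the multiplier has a factor $\psi(h\tau)$, then Proposition~\ref{prop:half} applies, with $\sR\le C\varepsilon_0$ for small $h$.

A small vector $(s,a)$ is admissible whenever $a\ge\ell(t,\cdot)-\ell(t-s,\cdot)$ on $\supp\zeta$. This holds in the following cones:
\begin{equation}\label{eq:cones}
\text{(F1):}\ a\ge c\max\{s,0\};\qquad\text{(F2):}\ s\le0,\ a\ge cs;\qquad\text{(F3):}\ a\ge c_bs.
\end{equation}

\emph{Step 3: the case \textup{(F3)}.} Let $\lambda'$ be an even probability measure with smooth compactly supported density on a short segment of the line $a=c_bs$. We repeat the proof of Lemma~\ref{lem:time} with $\lambda_h*\lambda'*\lambda'$ in place of $\lambda_h$. This gives the same statement for the field $\lambda'*U_\zeta$, with $\int W\,\de(\lambda'*\lambda')$ in place of $J(\zeta^2)$.

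Both $Y(\lambda'*U_\zeta)$ and $Y(\lambda'*G_\zeta)$ lie in $L^2$. By Proposition~\ref{prop:half}\,(d) we can therefore take $A=C\varepsilon_0$, with $C$ independent of $\lambda'$. We conclude by letting $\lambda'$ concentrate at the origin.

\emph{Step 4: choice of the translations under \textup{(F1)} or \textup{(F2)}.} Fix $c'$ strictly between $c$ and $c_b$. Let $\chi$ be smooth, even, and nonincreasing on $[0,\infty)$, with
\[
\chi(b)=1\ \text{ for }|b|\le\min\{c,c'\},\qquad\chi(b)=0\ \text{ for }|b|\ge\max\{c,c'\}.
\]
We take it to be the squared cosine of a smooth function with values in $[0,\pi/2]$, so that $\sqrt\chi$ and $\sqrt{1-\chi}$ are smooth. Then $\nu:=|\chi'|/2$ is a smooth even probability density. Fix also a probability density $\rho\in C_c^\infty(1,2)$, and put
\[
\vartheta(\tau):=\int\rho(s)\sin(s\tau)\,\de s,\qquad\Xi(k):=\int\vartheta(\tau+b\xi_1)\,\nu(b)\,\de b.
\]
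These are sine transforms of smooth compactly supported densities on $\R$ and $\R^2$, hence Schwartz functions. Both are odd in $\tau$, and $\Xi$ is even in $\xi_1$. We define
\begin{align*}
\Theta&:=\vartheta(\tau)-\Xi(k),&\gamma(k)&:=\sqrt{\chi(\tau/\xi_1)}&&\text{under (F1)},\\
\Theta&:=\Xi(k),&\gamma(k)&:=\sqrt{1-\chi(\tau/\xi_1)}&&\text{under (F2)}.
\end{align*}
We claim that
\begin{equation}\label{eq:lower}
\liminf_{h\to0}\sL[\tau\Theta(hk)]\ge J(\zeta^2)-2R_K\|\mu_\zeta\|_1.
\end{equation}
Under (F2), $\Theta=\Theta_\lambda$, where $\lambda$ is the image of $\rho(s)\nu(b)\,\de s\,\de b$ under $(s,b)\mapsto(-s,-bs)$. Under (F1),
\[
\Theta=\Theta_{\lambda_0}-\tfrac12\Theta_{\lambda_-}+\tfrac12\Theta_{\lambda_+},
\]
where $\lambda_0$ and $\lambda_\pm$ are the images of the same measure under $(s,b)\mapsto(-s,0)$ and $(s,b)\mapsto(\pm s,|b|s)$. All these measures are supported in the respective cones~\eqref{eq:cones}, and their derivatives in $s$ are bounded measures. We apply~\eqref{eq:two} to their dilations by $h$. Since $W$ is continuous, \eqref{eq:lower} follows.

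\emph{Step 5: averaging over the scales.} Let $M(k):=\int_1^\infty\Theta(rk)\,\de r/r$, which is a bounded function. We first show that
\begin{equation}\label{eq:M}
M(k)=\tfrac\pi2\sgn(\tau)\,\beta(\tau)\,\gamma(k)^2+M_0(k)\quad\text{a.e.},\qquad\text{where }\beta(\tau):=\int_{|\tau|}^\infty\frac{\psi(r)^2}{r^2}\,\de r.
\end{equation}
Here $M_0$ is the sum of a Schwartz function of $\tau$ and a Schwartz function of $k$, both odd in $\tau$ and even in $\xi_1$.

Note that $\beta\in C_c^\infty(\R)$ equals one near $0$. We have $\int_0^\infty\vartheta(r\tau)\,\de r/r=\frac\pi2\sgn\tau$ and
\[
\int\sgn(\tau+b\xi_1)\,\nu(b)\,\de b=\sgn(\tau)\big(1-\chi(\tau/\xi_1)\big).
\]
Therefore
\[
\int_1^\infty\Xi(rk)\,\frac{\de r}r-\tfrac\pi2\sgn(\tau)\beta(\tau)\big(1-\chi(\tau/\xi_1)\big)=\tfrac\pi2\sgn(\tau)\big(1-\beta(\tau)\big)\big(1-\chi(\tau/\xi_1)\big)-\int_0^1\Xi(rk)\,\frac{\de r}r.
\]
The right-hand side is smooth on $\R^2$. On the left, the first term decays rapidly at infinity with all its derivatives, and the second has compact support. So both sides are Schwartz. In the same way, $\int_1^\infty\vartheta(r\tau)\,\de r/r-\frac\pi2\sgn(\tau)\beta(\tau)$ is Schwartz on $\R$. This proves~\eqref{eq:M}.

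Next, $|\tau|(\beta(h\tau)-\beta(\tau))=\int_h^1\psi(r\tau)^2r^{-2}\,\de r$, and $\gamma$ is homogeneous of degree zero. Hence~\eqref{eq:M} gives
\begin{equation}\label{eq:average}
\int_h^1\sL[\tau\Theta(rk)]\,\frac{\de r}r=\frac\pi2\int_h^1\frac{\sL[\psi(r\tau)^2\gamma(rk)^2]}r\,\frac{\de r}r+\sL[\tau M_0(hk)]-\sL[\tau M_0(k)].
\end{equation}
The symbol $\psi(\tau)\gamma(k)$ is the Fourier transform of a bounded measure. Indeed, $\psi(1-\gamma)\in C_c^\infty(\R^2)$ under (F1), and $\psi\gamma\in C_c^\infty(\R^2)$ under (F2). It is supported in $\{|\tau|\le c'|\xi|\}$ in the first case and in $\{|\tau|\ge c'|\xi|\}$ in the second. By Proposition~\ref{prop:half}\,(a) or (b), the first term on the right of~\eqref{eq:average} is at most $C\varepsilon_0|\log h|+O(1)$.

\emph{Step 6: the remainder.} By the second formula in~\eqref{eq:omega}, $\tau^2/\omega(\tau)$ is smooth, and all its derivatives have polynomial growth. Since $M_0$ is odd in $\tau$, the even function $\tau M_0/\omega$ is again a sum of Schwartz functions of $\tau$ and of $k$. It is thus the Fourier transform of a bounded measure. Let $N$ exceed the total variation of that measure. By the binomial series,
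\[
\mathfrak m:=(N+\tau M_0/\omega)^{1/2}
\]
is also the Fourier transform of a bounded measure. From $\tau M_0=\omega\mathfrak m^2-N\omega$ and~\eqref{eq:omega} we get
\begin{equation}\label{eq:remainder}
\sL[\tau M_0(hk)]=\int_0^\infty\frac{\sL[\psi(rh\tau)^2\mathfrak m(hk)^2]}{rh}\,\frac{\de r}{1+r^2}-Nh^{-1}\sL[\omega(h\tau)].
\end{equation}
The last term is $O(1)$ by Lemma~\ref{lem:time}. Moreover,
\[
s^{-1}\sL[\psi(s\tau)^2\mathfrak m(hk)^2]\le C\varepsilon_0|\log s|+O(1)\quad\text{for all }s,h>0.
\]
For $s$ below a threshold independent of $h$, this is Proposition~\ref{prop:half}\,(c). Above the threshold it follows from the trivial bound $Cs^{-1}\|U_\zeta\|_2^2$. Therefore~\eqref{eq:remainder} is at most $C\varepsilon_0|\log h|+O(1)$.

We now divide~\eqref{eq:average} by $|\log h|$ and let $h\to0$. By~\eqref{eq:lower}, we obtain $J(\zeta^2)-2R_K\|\mu_\zeta\|_1\le C\varepsilon_0$.
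\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
Fix $\zeta$ as above and let $\cF_0:=\cF\cap\supp\zeta$. Write $1=\sum_j\zeta_j^2$, with smooth $\zeta_j\ge0$ supported in balls of radius $\delta$ having bounded overlap. The set $\cF_0$ is compact, $\mathcal H^d$-negligible, and contained in finitely many Lipschitz hypersurfaces of $\R^{1+d}$. Hence only $o(\delta^{-d})$ of the balls meet it.

For these balls we apply Proposition~\ref{prop:front} to $\zeta\zeta_j$. By compactness the constant is uniform for small $\delta$. For the other balls we use Corollary~\ref{cor:away}. Since $J$ is linear,
\[
J(\zeta^2)\le\int\zeta^2\,\de H(\mu)+C|\mu|\big(\cO\cap\{\operatorname{dist}(\cdot,\cF_0)\le2\delta\}\big)+o(1).
\]
The second term on the right tends to zero with $\delta$, because $\cF_0\cap\cO=\emptyset$. Thus $J(\zeta^2)\le\int\zeta^2\,\de H(\mu)$. A nonnegative test function $\phi$ is the limit of the squares $(\zeta\sqrt{\phi+1/n})^2$, where $\zeta=1$ on $\supp\phi$. This proves $J\le H(\mu)$. Observe that only the regularity of the front near $\supp\phi$ has been used.

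Taking $\phi$ independent of $x$ near $\overline\Omega$, we see that $\sE+\sD-\sW$ agrees a.e.\ with a nondecreasing function. It remains to bound its limit at $t=0$ from below. The following limits are taken outside a negligible set of times.

By (ii) with $q=0$ and smooth $\varphi$ supported in space in $\Omega\setminus\Gamma$, we have $v(t)\rightharpoonup v^0$ in $L^2(\Omega)$ as $t\to0$. By (i), $\sigma(t)$ has a weak limit $\sigma^+$, and the restriction of $\mu$ to $\{t=0\}$ is $\A(\sigma^0-\sigma^+)$. Since $\sigma^0\in K$ a.e.,
\[
\sD(0)\ge(\sigma^0,\A(\sigma^0-\sigma^+))\ge\sE^0-\sE[v^0,\sigma^+].
\]
By weak lower semicontinuity, $\liminf_{t\to0}(\sE+\sD-\sW)(t)\ge\sE^0$. This proves~\eqref{eq:reverse}.
\end{proof}

\section{Energy-dissipation balance and Rice's paradox}\label{sec:paradox}

Motions form a convex set, and by Theorem~\ref{thm:reverse} weak solutions minimise $\sE+\sD-\sW$ on it. Uniqueness then follows from convexity, as in the principle of Brezis and Ekeland~\cite{BE}.

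\begin{proof}[Proof of Theorem~\ref{thm:main}]
A weak solution exists by Proposition~\ref{prop:existence}, and every weak solution satisfies~\eqref{eq:balance} by~\eqref{eq:reverse}. The distribution $H(\mu)-J$ is a nonnegative measure on $(0,T)\times\R^d$. By~\eqref{eq:balance} its projection on the time axis vanishes. Hence $J=H(\mu)$.

Given two weak solutions, their midpoint is a motion for the averaged data. Its dissipation is at most $\frac12(\sD_1+\sD_2)$. We subtract~\eqref{eq:reverse} for the midpoint from the average of the two balances~\eqref{eq:balance}. By the parallelogram identity we obtain~\eqref{eq:contraction}, multiplied by $1/4$. For equal data this gives $U_1=U_2$, and then $\mu_1=\mu_2$ by (i).
\end{proof}

\begin{remark}\label{rem:acoustic}
For $X=\M_D$, the flux of a general motion at the front need not vanish. The following acoustic field, of the kind familiar from Wagner's theory of water entry, shows this. Let $d=2$, $0<c<c_b$, $\ell(t)=ct$, and $\alpha:=(1-c^2/\kappa)^{1/2}$. Using the principal square root, put
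\[
w:=x_1-ct+i\alpha x_2,\qquad\Phi:=\operatorname{Re}w^{1/2},\qquad v:=\nabla\Phi,\qquad\sigma:=\dot\Phi I,\qquad\mu:=(Ev)_D.
\]
Then $\ddot\Phi=\kappa\Delta\Phi$ off the crack, $\sigma\in K$, and $\sigma=0$ on the lips. Moreover $|U|\le C|w|^{-1/2}$ and $|\mu|\le C|w|^{-3/2}$. By Remark~\ref{rem:weak}, a cut-off of these fields is a motion for suitable loads in $L^2$. Since $\sigma_{22}v_2=\frac{c\alpha}8\operatorname{Im}(1/w)$, an integration by parts on $\{|x_2|>\delta\}$, followed by $\delta\to0$, gives near the tip
\[
J(\phi)=-\frac{\pi c\alpha}4\int\phi(t,ct,0)\,\de t.
\]
So this tip emits energy, in agreement with Theorem~\ref{thm:reverse}.
\end{remark}

We finally return to Griffith's criterion.

\begin{corollary}[Rice's paradox]\label{cor:paradox}
Let $\mathcal G_c>0$, and assume that some motion satisfies~\eqref{eq:griffith} for a.e.\ $t\in(0,T)$.
\begin{itemize}
\item[(a)] If the front is regular, then $\mathcal H^{d-1}(\Gamma_t\setminus\Gamma_0)=0$ for every $t<T$.
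\item[(b)] Let $d=2$ and $\Gamma_t=[a,\ell(t)]\times\{0\}$, where $\ell\in C^1([0,T])$ is nondecreasing, $\ell(0)>a$, and $(a,\ell(T)]\times\{0\}\subset\Omega$. Then $\ell$ is constant. No bound on $\dot\ell$ is assumed.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) follows by comparing~\eqref{eq:griffith} with~\eqref{eq:reverse}, since the cracks increase.

For (b), suppose that $\ell$ is not constant. Then $\dot\ell>0$ on some open interval. By continuity of $\dot\ell$, there is an open subinterval on which one of (F1), (F2), (F3) holds. There the front is regular, so $\sE+\sD-\sW$ is essentially nondecreasing, by the proof of Theorem~\ref{thm:reverse}. By~\eqref{eq:griffith} this function equals $\sE^0-\mathcal G_c(\ell(t)-\ell(0))$ a.e., which is strictly decreasing on the subinterval. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

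\bibitem{AL} G.~Anzellotti, S.~Luckhaus, Dynamical evolution of elasto-perfectly plastic bodies, \emph{Appl. Math. Optim.} 15 (1987), 121--140.

\bibitem{BC} J.-F.~Babadjian, V.~Crismale, Dissipative boundary conditions and entropic solutions in dynamical perfect plasticity, \emph{J. Math. Pures Appl.} 148 (2021), 75--127.

\bibitem{BL} J.-F.~Babadjian, R.~Llerena, Mixed boundary conditions as limits of dissipative boundary conditions in dynamic perfect plasticity, arXiv:2202.07400.

\bibitem{BM} J.-F.~Babadjian, M.~G.~Mora, Approximation of dynamic and quasi-static evolution problems in elasto-plasticity by cap models, \emph{Quart. Appl. Math.} 73 (2015), 265--316.

\bibitem{BTBB} S.~Brach, E.~Tann\'e, B.~Bourdin, K.~Bhattacharya, Phase-field study of crack nucleation and propagation in elastic-perfectly plastic bodies, \emph{Comput. Methods Appl. Mech. Engrg.} 353 (2019), 44--65.

\bibitem{BE} H.~Brezis, I.~Ekeland, Un principe variationnel associ\'e \`a certaines \'equations paraboliques. Le cas ind\'ependant du temps, \emph{C. R. Acad. Sci. Paris S\'er. A} 282 (1976), 971--974.

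\bibitem{CCS} M.~Caponi, A.~Carbotti, F.~Sapio, The viscoelastic paradox in a nonlinear Kelvin-Voigt type model of dynamic fracture, arXiv:2310.14250.

\bibitem{DDM} G.~Dal Maso, A.~DeSimone, M.~G.~Mora, Quasistatic evolution problems for linearly elastic-perfectly plastic materials, \emph{Arch. Ration. Mech. Anal.} 180 (2006), 237--291.

\bibitem{DH} G.~Dal Maso, L.~Heltai, A numerical study of the jerky crack growth in elastoplastic materials with localized plasticity, arXiv:2004.12705.

\bibitem{DL} G.~Dal Maso, C.~J.~Larsen, Existence for wave equations on domains with arbitrary growing cracks, \emph{Rend. Lincei Mat. Appl.} 22 (2011), 387--408.

\bibitem{DT10} G.~Dal Maso, R.~Toader, Quasistatic crack growth in elasto-plastic materials: the two-dimensional case, \emph{Arch. Ration. Mech. Anal.} 196 (2010), 867--906.

\bibitem{DT19} G.~Dal Maso, R.~Toader, On the Cauchy problem for the wave equation on time-dependent domains, \emph{J. Differential Equations} 266 (2019), 3209--3246.

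\bibitem{DT20} G.~Dal Maso, R.~Toader, On the jerky crack growth in elastoplastic materials, \emph{Calc. Var. Partial Differential Equations} 59 (2020), Paper No.~107.

\bibitem{DT22} G.~Dal Maso, R.~Toader, On the pure jump nature of crack growth for a class of pressure-sensitive elasto-plastic materials, \emph{Nonlinear Anal.} 214 (2022), Paper No.~112539.

\bibitem{Freund} L.~B.~Freund, \emph{Dynamic Fracture Mechanics}, Cambridge University Press, 1990.

\bibitem{KR} A.~P.~Kfouri, J.~R.~Rice, Elastic/plastic separation energy rate for crack advance in finite growth steps, in \emph{Fracture 1977}, Vol.~1, University of Waterloo Press, 1977, 43--59.

\bibitem{LCF} J.~T.~Leighton, C.~R.~Champion, L.~B.~Freund, Asymptotic analysis of steady dynamic crack growth in an elastic/plastic material, \emph{J. Mech. Phys. Solids} 35 (1987), 541--563.

\bibitem{Lo} K.~K.~Lo, Elastic-plastic field at the tip of a propagating shear crack, \emph{Quart. Appl. Math.} 40 (1982), 27--36.

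\bibitem{Rice} J.~R.~Rice, An examination of the fracture mechanics energy balance from the point of view of continuum mechanics, in \emph{Proceedings of the First International Conference on Fracture (Sendai, 1965)}, Vol.~1, 1966, 309--340.

\bibitem{Slepyan} L.~I.~Slepyan, \emph{Models and Phenomena in Fracture Mechanics}, Springer, 2002.

\end{thebibliography}

\end{document}
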